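# Deligne's conjecture from an incidence relation between trees and configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontsevich and Soibelman proved that their minimal operad $M$, which acts on the Hochschild complex of every $A_\infty$-algebra, is quasi-isomorphic to the chains on the Fulton–MacPherson operad. We give a short proof over $\mathbb Z$. The pairs formed by a tree and a compatible singular simplex span a suboperad of the tensor product of the two operads, and both of its projections have acyclic fibres.

## 1. Statement and previous work

Complexes are homologically graded, and operads have no operations of arity 0. We write $C(-)$ for normalized integral singular chains. (The paper [KS] allows either singular or piecewise algebraic chains.) Let $FM$ and $D$ be the Fulton–MacPherson and little discs operads of the plane.

Call a dg operad *quasi-free* if, as a graded operad, it is free on a collection of free $\mathbb Z[\Sigma_n]$-modules in arities $n\ge2$ and degrees $\ge0$. A *free resolution* of $M$ is a quasi-isomorphism $P\to M$ with $P$ quasi-free. The Boardman–Vogt resolution used in [KS] is an example.

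**Theorem.** Let $X$ be $FM$ or $D$.

**(a)** There is an explicit dg suboperad $I_X$ of the aritywise tensor product $M\otimes C(X)$ whose two projections
$$M\xleftarrow{\ \pi\ }I_X\xrightarrow{\ p\ }C(X)$$
are quasi-isomorphisms of dg operads, with $\pi$ surjective.

**(b)** Every free resolution $P$ of $M$ admits a quasi-isomorphism of dg operads $P\to C(X)$.

**(c)** There is a quasi-isomorphism of dg operads $C(FM)\to M$. It makes the Hochschild complex of every $A_\infty$-algebra, over every commutative ring, into a $C(FM)$-algebra. The induced structure on cohomology is the standard Gerstenhaber structure.

Parts (b) and (c) are the main theorem of [KS] and its corollary (Theorem 3 and Corollary 1 there), in integral form. That corollary also mentions $C(D)$. For $C(D)$ it has to be read in the sense of (b), since §6 shows that a strict action of $C(D)$ need not exist.

**Previous proofs.** Besides [KS], there are proofs of Deligne's conjecture by Tamarkin [T1, T2], Voronov [V], McClure–Smith [MS1, MS2], Berger–Fresse [BF], Batanin–Berger [BB] and Lurie [L], among others.

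The simplest I know is that of [MS2], for associative algebras. It uses Berger's method [B], which compares each side, through homotopy colimits, with the nerve of the complete graph operad. Beuckelmann and Moerdijk [BM] give a streamlined and complete account of these comparisons. For $A_\infty$-algebras one must also compare $M$ with its associative analogue. Kaufmann and Schwell [KaS] do this using associahedra and cyclohedra. Dolgushev and Willwacher [DW2] compute $H_*(M)$ directly in characteristic zero, but this does not give the chain-level statement.

**What is new.** The new ingredient is the operad $I_X$. It compares $M$ with $C(X)$ in one step, directly in the $A_\infty$ case. The proof of (a), in §3, consists of two straight-line homotopies, the acyclicity of an interval, and excision. It needs no poset operad, homotopy colimit, cell decomposition, Strebel differential or recognition theorem. It also needs no knowledge of the homology or homotopy groups of either side.

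Section 2 constructs $M$ and its action. This material is known and is included for completeness. Section 4 deduces (b). Section 5 proves (c), including the freeness of $C(FM)$, which [KS] asserts without proof.

**Borrowed ideas.** Constraining a configuration pair by pair comes from [B] and [KS, §7]. The sets in [KS] are closed and shrink under the differential, whereas ours are open and grow. Comparing operads through their product is due to May [Ma], and [BM] use suboperads of products for posets. Using both projections of a relation goes back to Dowker [Do]. Lemma 4 is an $A_\infty$ counterpart of contractibility statements in [MS2] and [T2].

**Standard facts used.** Let $F(n)\subset\mathbb C^n$ be the space of configurations of $n$ distinct points. Let $G$ be the group generated by translations and positive dilations. For the following see [GJ], [LV, §5] and [Ma].

* **(F1)** For $n\ge2$, $FM(n)$ is a compact manifold with corners with interior $F(n)/G$. The space $FM(1)$ is a point. As an operad of sets, $FM$ is free on these interiors.
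* **(F2)** The direction of $z_j-z_i$ extends to a map $\theta_{ij}:FM(n)\to S^1$. In a composite $u\circ_l v$, directions between points of $v$ are those of $v$. All other directions are those of $u$, with every point of $v$ treated as $l$.
* **(F3)** The map $D(n)\to F(n)$ taking centres is a homotopy equivalence.

To identify the structure on cohomology we also use Cohen's theorem [Co]. It says that $H_*(X)$ is the Gerstenhaber operad, generated by a point and the fundamental class of $X(2)\simeq S^1$.

## 2. The minimal operad

We describe $M$ by twisting, as in [DW1].

Trees are planar and rooted and grow upward. An extra edge, the *stem*, hangs below the root vertex. A vertex with $r$ children has $r+1$ *angles*: the gaps before, between and after its children.

Decorate the vertices by homogeneous symbols, and write $a\{T_1,\dots,T_r\}$ for the tree with root $a$ and branches $T_1,\dots,T_r$. To *substitute* a tree $S$ for a vertex $v$, put $S$ in place of $v$ and sum over all ways of reattaching the branches of $v$, in order, to angles of $S$. Signs follow the Koszul rule for reordering the symbols. Substitution is associative, since both ways of substituting twice sum over the same trees. This is the brace operad [Ch].

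Let $A$ be a graded module over a commutative ring $k$. Put $\mathfrak g=\prod_{r\ge0}\operatorname{Hom}_k((sA)^{\otimes r},sA)$, where $s$ is suspension. The braces [GV] are
$$f\{g_1,\dots,g_r\}=\sum f\circ(1^{\otimes i_0}\otimes g_1\otimes1^{\otimes i_1}\otimes\dots\otimes g_r\otimes1^{\otimes i_r}).$$
A tree decorated by elements of $\mathfrak g$ thus evaluates to the sum over all ways of placing inputs in its angles. Hence evaluation respects substitution.

Both on trees and on $\mathfrak g$ we have the Gerstenhaber Lie bracket
$$[f,g]=f\{g\}-(-1)^{|f||g|}g\{f\}.$$
An $A_\infty$-structure on $A$ is an element $m=m_1+m_2+\cdots$ of degree $-1$ in $\mathfrak g$ with $m\{m\}=0$. The Hochschild complex is the desuspension of $(\mathfrak g,[m,-])$.

Now consider trees with $n\ge1$ *white* vertices, decorated by symbols $a_1,\dots,a_n$ of degree 0, and any number of *black* vertices, decorated by a symbol $m$ of degree $-1$. They span an operad under substitution for white vertices. Let $Q$ be the odd derivation, acting by substitution at one vertex at a time, with
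$$Qm=m\{m\}=\tfrac12[m,m],\qquad Qa_i=[m,a_i].$$
Put
$$\partial T=[m,T]-QT.\tag{1}$$

The Jacobi identity gives $Q^2=0$ and $\partial^2=0$. It suffices to check this rationally, since the trees form a $\mathbb Z$-basis.

When $Q$ is applied to $T\circ_iS$, the substitution of $[m,S]$ for $a_i$ that occurs in $(QT)\circ_iS$ is replaced by that of $QS$. Their difference is $\partial S$, so $\partial$ is a derivation of the operad.

If $m$ is evaluated at an $A_\infty$-structure, then $Qm$ evaluates to zero and (1) becomes the differential of $\operatorname{Hom}(\mathfrak g^{\otimes n},\mathfrak g)$. So this dg operad acts on $\mathfrak g$. (For general $m$, (1) shows that the error is the derivative of the operation in the direction $m\{m\}$. This is the identity behind Theorem 1 of [KS].)

A tree is *admissible* if every black vertex has at least two children. Composition preserves admissibility.

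**Lemma 1.** If $T$ is admissible, then $\partial T=\sum\pm R$. The sum is over pairs $(R,e)$ in which $R$ is admissible, $e$ is a non-stem edge with a black endpoint, and $R/e=T$.

*Proof.* The terms of $QT$ split a vertex into two, one of which is a new black vertex. The terms of $[m,T]$ add a new black vertex on the stem or in an angle.

In both sums, the sign of a term $R$ is the Koszul sign of rearranging the symbols of $mT$ into those of $R$, times $-1$ if the new vertex is the upper end of the new edge. When a black vertex is split, either end may be called new, and the sign is the same.

An inadmissible term has exactly one black vertex with fewer than two children. Call that vertex new. If it is a leaf or lies on the stem, the term occurs once in $[m,T]$ and once in $QT$, with equal signs. This accounts for all of $[m,T]$. Otherwise it subdivides another edge, and the term occurs in $QT$ once from each end of that edge, with opposite signs. So only the admissible terms survive. ∎

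The **minimal operad** $M$ is the operad of admissible trees, suspended so that it acts on the Hochschild complex $s^{-1}\mathfrak g$. Thus degrees in arity $n$ are raised by $n-1$, and the $\Sigma_n$-action is twisted by the sign. If $T$ has $b$ black vertices and $c(v)$ is the number of children of $v$, then
$$\deg T=n-1-b=\sum_{v\text{ white}}c(v)+\sum_{v\text{ black}}(c(v)-2)\ \ge0 .$$
In particular $M(n)$ has finite rank. In §3, "tree" means admissible tree.

The degree 0 part of $M$ is the free operad on the cup product $\mu=m\{a_1,a_2\}$. Up to sign, a tree of degree 1 is a composite of copies of $\mu$ with one copy of $a_1\{a_2\}$ or $m\{a_1,a_2,a_3\}$. By (1), the boundaries of these two trees are, up to sign, the commutator and the associator of $\mu$. Hence $\varepsilon(\mu)=1$ defines a map of dg operads
$$\varepsilon:M\to\mathrm{Com},\qquad \mathrm{Com}(n)=\mathbb Z.$$
The complex $M(2)$ has four trees. Its $H_0$ is generated by $\mu$, and its $H_1$ by $[a_1,a_2]$.

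## 3. Proof of (a)

### The incidence operad

Let $i\ne j$ be white vertices of a tree $T$. Write $i\prec j$ if $i$ lies on the path from the root to $j$. If neither $i\prec j$ nor $j\prec i$, one of the two is to the left of the other. Write $i\lhd j$ if $i$ is the left one. Define open cones in $\mathbb C$ by
$$A_{ij}(T)=\begin{cases}\{\operatorname{Im}w>0\}&\text{if } i\prec j,\\ \mathbb C\setminus(-\infty,0]&\text{if } i\lhd j,\end{cases}\qquad A_{ji}(T)=-A_{ij}(T).$$

Let $F^T\subset F(n)$ be the open set where $z_j-z_i\in A_{ij}(T)$ for all $i\neq j$. We call its points *compatible* with $T$. In words:

> Descendants lie strictly higher than their ancestors, and points at the same height appear in the left-to-right order of the tree.

Define $FM^T$ by the conditions $\theta_{ij}\in A_{ij}(T)$. Let $D^T$ consist of the disc configurations for which every choice of one interior point in each disc lies in $F^T$. For $X=F$, $FM$ or $D$, put
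$$I_X(n)=\bigoplus_T\ T\otimes C(X^T)\ \subset\ M(n)\otimes C(X(n)).$$

**Lemma 2.** If $R$ occurs in $\partial T$, then $X^T\subset X^R$. If $X$ is $FM$ or $D$ and $R$ occurs in $T\circ_lS$, then $X^T\circ_lX^S\subset X^R$.

*Proof.* In both cases $T$ is obtained from $R$ by collapsing a connected subtree. Let $i,j$ be white vertices of $R$ with distinct images $i',j'$ in $T$.

If $i\prec j$, then $i'\prec j'$. If $i\lhd j$, then $j'\lhd i'$ is impossible, and the cones for the other three relations all miss $(-\infty,0]$. So in every case $A_{i'j'}(T)\subset A_{ij}(R)$.

If $i,j$ both lie in $S$, then $A_{ij}(S)=A_{ij}(R)$. The claims now follow from the definitions and (F2). ∎

So $I_X(n)$ is a $\Sigma_n$-invariant subcomplex, and $I_{FM}$ and $I_D$ are dg suboperads. Let $\pi:I_X\to M$ be induced by the augmentation of singular chains, and let $p:I_X\to C(X)$ be induced by $\varepsilon$. For $X=FM$ or $D$, both are maps of dg operads.

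As an example, $I_{FM}(2)$ is the Mayer–Vietoris complex of the circle covered by two open arcs.

### The fibres of $\pi$

**Lemma 3.** Each $X^T$ is weakly contractible.

*Proof.* Number the white vertices in depth-first order, and let $c_i$ be the number of $i$. Then $c_i<c_j$ whenever $i\prec j$ or $i\lhd j$.

Given $z\in F^T$, first move each real part $\operatorname{Re}z_i$ linearly to $c_i$. Points at equal heights are already ordered as the $c_i$ are, so we stay in $F^T$. Then move each imaginary part linearly to $c_i$. The conditions for $\lhd$ now hold because of the real parts, and those for $\prec$ are convex. This contracts $F^T$ to a point.

For the other two spaces we may assume $n\ge2$. The set $FM^T$ is open in a manifold with corners, so it is homotopy equivalent to its interior $F^T/G\simeq F^T$.

Given a compact family in $D^T$, contract its centres in $F^T$. Rescale about the origin so that this contraction stays within radius $1/2$. Then shrink all the discs to a common small radius. By compactness and the openness of $F^T$, they can follow the contraction inside $D^T$. ∎

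Thus $\pi$ is surjective. Filtering by $\deg T$ shows that it is a quasi-isomorphism.

### The fibres of $p$

For $z\in F(n)$, let $M_z\subset M(n)$ be spanned by the trees compatible with $z$. It is a subcomplex by Lemma 2.

**Lemma 4.** The map $\varepsilon:M_z\to\mathbb Z$ is a quasi-isomorphism.

*Proof.* We induct on $n$. The case $n=1$ is trivial. Relabel so that $z_n$ is the rightmost of the highest points, and let $z'=(z_1,\dots,z_{n-1})$.

Let $T$ be compatible with $z$. Its vertex $n$ has no white descendants, so it is a leaf. Delete this leaf. If that leaves a black vertex with one child, erase that vertex and join its two edges. The result is a tree $T'$ compatible with $z'$.

Conversely, a leaf $n$ can be attached to $T'$ in two ways: in an *angle*, or on one *side* of an edge by means of a new binary black vertex. Walking around $T'$ from the left side of the stem to its right side, we meet these positions alternately:
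$$\sigma_0,\ \alpha_1,\ \sigma_1,\ \dots,\ \alpha_r,\ \sigma_r .$$
Here the $\sigma_j$ are sides and the $\alpha_j$ are angles. We use the same letters for the resulting trees.

A point $z_i$ lower than $z_n$ imposes no condition on the position. If $z_i$ is at the same height as $z_n$, then $i$ is a leaf of $T'$, and the condition $i\lhd n$ says that the position comes after the angle of $i$. So the positions compatible with $z$ form a nonempty final segment $\sigma_q,\alpha_{q+1},\dots,\alpha_r,\sigma_r$.

The last position is $\sigma_r=\pm\mu\circ_1T'$. These trees span the subcomplex $\mu\circ_1M_{z'}$, which is isomorphic to $M_{z'}$ compatibly with $\varepsilon$. By induction, it remains to show that the quotient by this subcomplex is acyclic.

Filter the quotient by the number of black vertices of $T'$. The differential adds one black vertex to $T$. So it raises the filtration index, except in terms that go from an angle position to a side position, which preserve it.

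A side position contracts to an angle position exactly when we contract one half of the subdivided edge. This slides the leaf into an adjacent angle of the same $T'$. By Lemma 1, the associated graded complex is therefore a direct sum, over $T'$, of complexes
$$\partial\alpha_j=\pm\sigma_{j-1}\pm\sigma_j\quad(q<j\le r),\qquad\sigma_r=0.$$
Each is the chain complex of an interval relative to an endpoint, and is acyclic whatever the signs. ∎

**Lemma 5.** The map $p:I_F(n)\to C(F(n))$ is a quasi-isomorphism.

*Proof.* Let $\tau(z)$ be the set of trees compatible with $z$. List its possible values as $\tau_1,\dots,\tau_N$, in order of non-increasing size. Put
$$U_j=\{z:\tau(z)\in\{\tau_1,\dots,\tau_j\}\}.$$
Each $F^T$ is open, so $\tau(w)\supset\tau(z)$ for all $w$ near $z$. Hence $\emptyset=U_0\subset\dots\subset U_N=F(n)$ are open sets.

Filter both complexes by requiring simplices to lie in $U_j$. On the $j$-th quotient, $p$ becomes
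$$\bigoplus_TT\otimes C(F^T\cap U_j,\ F^T\cap U_{j-1})\longrightarrow C(U_j,U_{j-1}).\tag{2}$$

If $T\notin\tau_j$, its summand is zero. If $T\in\tau_j$, the open sets $F^T\cap U_j$ and $U_{j-1}$ cover $U_j$. By excision, the relative chains in its summand then map quasi-isomorphically to $C(U_j,U_{j-1})$.

Choose $z$ with $\tau(z)=\tau_j$. Filtering by $\deg T$ shows that the left side of (2) maps quasi-isomorphically to $M_z\otimes C(U_j,U_{j-1})$. The map (2) is this map followed by $\varepsilon\otimes1$. The latter is a quasi-isomorphism by Lemma 4, since the complexes are free. ∎

Finally, the maps $F(n)\to FM(n)$ and $D(n)\to F(n)$ are homotopy equivalences and respect the sets $X^T$. They induce maps $I_F(n)\to I_{FM}(n)$ and $I_D(n)\to I_F(n)$. These commute with $\pi$, so they are quasi-isomorphisms. They also commute with $p$, so Lemma 5 holds for $FM$ and $D$ as well. This proves (a). ∎

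**The Gerstenhaber structure.** The resulting isomorphism $H_*(M)\cong H_*(X)$ respects augmentations, so it takes $\mu$ to the class of a point. Being integral, it takes the bracket to a generator of $H_1(X(2))\cong\mathbb Z$. Orient the circle by this generator; reflecting the plane gives the opposite convention. The two generators of $H_*(X)$ then act on Hochschild cohomology as the cup product and the Gerstenhaber bracket.

## 4. Proof of (b)

**Lemma 6.** Let $P$ be quasi-free. Every map of dg operads $f:P\to B$ lifts along every surjective quasi-isomorphism $E\to B$.

*Proof.* Define the lift $\tilde f$ on a $\mathbb Z[\Sigma_n]$-basis of the generators, by induction on arity and then on degree. For a generator $g$, the cycle $\tilde f(\partial g)$ is already defined. Choose a preimage $u$ of $f(g)$. Then $\tilde f(\partial g)-\partial u$ is a cycle in the kernel, which is acyclic. So it equals $\partial v$ for some $v$ in the kernel. Put $\tilde f(g)=u+v$. ∎

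Lift $P\to M$ along $\pi$ and compose with $p$. By (a), the result is a quasi-isomorphism $P\to C(X)$. This proves (b). ∎

All complexes in the Theorem are free and bounded below. So its quasi-isomorphisms remain quasi-isomorphisms after tensoring with any ring.

## 5. Proof of (c)

The next lemma is independent of the preceding sections. It is needed only to make $C(FM)$ itself act, instead of a quasi-isomorphic operad.

**Lemma 7.** The operad $C(FM)$ is quasi-free.

*Proof.* We use a leading-term argument of the kind familiar for shuffle algebras.

*A basis.* By (F1), a point of $FM(n)$ is uniquely a composite of interior points along a tree. Record this tree by the sets of leaves above its inner edges. Call a singular simplex *irreducible* if no such set is shared by all its points.

For any simplex, the shared sets define a tree. Composition along that tree is injective on a compact space, hence is an embedding. So every simplex is uniquely a pointwise composite of irreducible simplices.

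Degeneracies do not affect irreducibility. The symmetric groups act freely on the interiors, and hence on $FM$. Choose a representative of each orbit of nondegenerate irreducible simplices of arity at least 2. A $d$-simplex of $FM(n)$ is then uniquely given by:

* a planar tree $t$ with $n$ labelled leaves;
* a representative $g_v$ at each vertex $v$;
* a monotone surjection $[d]\to[\dim g_v]$ at each vertex $v$.

Encode the surjections by the word $w=w_1\cdots w_d$, where the letter $w_j$ is the set of vertices whose surjection increases at step $j$. The simplex is nondegenerate exactly when no letter is empty. So the triples $(t,g,w)$ without empty letters form a basis of $C(FM)$. Composition grafts the trees and takes the signed sum of all shuffles of the words.

*Leading terms.* Order the vertices depth-first, and order letters and words lexicographically. These orders are compatible with passing to subtrees.

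Cut a word just before each letter that is strictly larger than all earlier letters, and call the pieces *blocks*. A word is recovered from its set of blocks by listing them in increasing order of their first letters.

Given words on disjoint alphabets, their least shuffle is obtained by always taking the smallest available letter. This rule takes each block whole. So the least shuffle occurs exactly once, and its set of blocks is the union of the given sets of blocks.

Call an inner edge of $t$ *tied* if some block involves vertices on both sides of it. Call $(t,g,w)$ *prime* if $t$ has at least one vertex and all its inner edges are tied. In the least term of a composite of primes, the untied edges are precisely the grafting edges. Conversely, cutting the untied edges exhibits any basis element as the least term of a unique composite of primes.

For fixed $(t,g)$ there are only finitely many words. So the composites of primes are related to our basis by finite triangular matrices with diagonal entries $\pm1$, and they too form a basis. Thus $C(FM)$ is free on the primes, which the symmetric groups permute freely. ∎

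Now enlarge $I=I_{FM}$ to a dg operad $I'$. For each nondegenerate simplex $\sigma$ of each $FM(n)$ with $n\ge2$, freely adjoin two generators $u_\sigma$ and $\partial u_\sigma$ of arity $n$, with $\deg u_\sigma=\dim\sigma$.

The complex $I'(n)$ is the direct sum of $I(n)$ and tensor products indexed by trees containing a new generator. These trees have labelled leaves and no vertices of arity 0, so they have no automorphisms. Each such product has a contractible factor $\langle u_\sigma,\partial u_\sigma\rangle$. Hence $I\to I'$ is a quasi-isomorphism, and so is the retraction $I'\to I$ given by $u_\sigma\mapsto0$.

Extend $p$ by $u_\sigma\mapsto\sigma$. This gives a surjective quasi-isomorphism $I'\to C(FM)$, which has a section by Lemmas 6 and 7. The composite
$$C(FM)\to I'\to I\xrightarrow{\ \pi\ }M$$
induces $\pi_*p_*^{-1}$ on homology. Together with the action in §2 and the last paragraph of §3, this proves (c). ∎

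## 6. Why (c) cannot be stated for little discs

**Proposition.** Let $k\neq0$, and let $A=k$ with all $m_r=0$. No action of $C(D)$ on the Hochschild complex of $A$ induces the Gerstenhaber structure.

*Proof.* The Hochschild differential and the cup product vanish. So under such an action, homologous cycles would act equally, and every point of $D(2)$ would act by zero.

Let $\lambda$ be a loop in $D(2)$ in which a small disc 1 circles a fixed disc 2, away from the unit circle. The torus $(u,v)\mapsto\lambda(u)\circ_1\lambda(v)$ must act by $\pm[[-,-],-]$.

Triangulate the torus so finely that, over each triangle, disc 1 of $\lambda(u)$ stays inside one slightly larger disc that misses disc 2. Each triangle then has the form $q\circ_1\sigma$, with $q$ a point and $\sigma$ a 2-simplex of $D(2)$. So the torus acts by zero.

But $[[f,e],e]=f\neq0$ when $e$ is the identity cochain and $f$ is a nonzero cochain of arity 0. This is a contradiction. ∎
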